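\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbR}{\mathbb R}
\newcommand{\mbE}{\mathbb E}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\mcF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[Gaussian averages and the $n$-point function]{Gaussian averages and Buryak's formula for the $n$-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Buryak's Gaussian integral formula for the $n$-point function of the $\psi$-classes on the moduli space of curves. The integrand satisfies an elementary quadratic identity, and the Gaussian average of this identity is the KdV equation.
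\end{abstract}

\maketitle

\section{Introduction}

Let $\oM_{g,n}$ be the moduli space of stable $n$-pointed curves of genus $g$, and let $\psi_1,\ldots,\psi_n$ be its cotangent line classes. We write
$$
\br{\tau_{d_1}\cdots\tau_{d_n}}_g:=\int_{\oM_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n},
$$
with the convention that this number is zero unless $g\ge 0$, $2g-2+n>0$, all $d_i\ge 0$ and $\sum d_i=3g-3+n$. One has $\br{\tau_0^3}_0=1$ and, for $2g-2+n>0$, the string and the dilaton equations~\cite{Wit91}
\begin{align}
\br{\tau_0\tau_{d_1}\cdots\tau_{d_n}}_g&=\sum_{i=1}^n\br{\tau_{d_1}\cdots\tau_{d_i-1}\cdots\tau_{d_n}}_g,\label{eq:string}\\
\br{\tau_1\tau_{d_1}\cdots\tau_{d_n}}_g&=(2g-2+n)\br{\tau_{d_1}\cdots\tau_{d_n}}_g.\label{eq:dilaton}
\end{align}
By the Witten--Kontsevich theorem (\cite{Wit91,Kon92}; see~\cite{KL07} for a short proof), the KdV equation
\begin{gather}\label{eq:KdV}
\frac{\partial u}{\partial t_1}=u\frac{\partial u}{\partial t_0}+\frac{1}{12}\frac{\partial^3u}{\partial t_0^3}
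\qquad\text{holds for}\qquad
u:=\sum_{g,n\ge 0}\sum_{d_1,\ldots,d_n}\br{\tau_0^2\tau_{d_1}\cdots\tau_{d_n}}_g\frac{t_{d_1}\cdots t_{d_n}}{n!}.
\end{gather}

The subject of this note is the $n$-point function
$$
\mcF(x_1,\ldots,x_n):=\sum_{g\ge 0}\mcF_g(x_1,\ldots,x_n),\qquad
\mcF_g:=\sum_{d_1,\ldots,d_n}\br{\tau_{d_1}\cdots\tau_{d_n}}_gx_1^{d_1}\cdots x_n^{d_n}.
$$
Closed expressions for it and for its variants can be found in~\cite{Oko02,BH07,BDY16,Bur17}. To state the one due to A.~Buryak, put $\zeta(z):=e^{z/2}-e^{-z/2}$, $P_1(a_1;x_1):=1/x_1$ and, for $n\ge 2$,
\begin{gather}\label{eq:definition}
P_n(a;x):=\sum_{\substack{\sigma\in S_n\\\sigma(1)=1}}x'_2\cdots x'_{n-1}\prod_{k=2}^n
\frac{\zeta\big((a'_1+\cdots+a'_{k-1})x'_k-a'_k(x'_1+\cdots+x'_{k-1})\big)}{a'_{k-1}x'_k-a'_kx'_{k-1}}.
\end{gather}
Here $a=(a_1,\ldots,a_n)$, $x=(x_1,\ldots,x_n)$, $a'_k:=a_{\sigma(k)}$ and $x'_k:=x_{\sigma(k)}$.

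\begin{theorem}[\cite{Bur17}]\label{theorem:main}
Let $n\ge 1$ and $X:=x_1+\cdots+x_n$. Then
\begin{gather}\label{eq:main}
\mcF(x_1,\ldots,x_n)=\frac{e^{X^3/24}}{X\prod\sqrt{2\pi x_i}}\int_{\mbR^n}e^{-\sum\frac{a_i^2}{2x_i}}P_n(\sqrt{-1}a;x)\,da_1\cdots da_n-\frac{\delta_{n,1}}{x_1^2}-\frac{\delta_{n,2}}{x_1+x_2}.
\end{gather}
\end{theorem}

The poles in~\eqref{eq:definition} cancel, see Lemma~\ref{lemma:entire}. Formula~\eqref{eq:main} can therefore be read as an equality of formal series in $x$, with the Taylor series of $P_n$ in $a$ integrated term by term. It can also be read as an equality of functions of $x_1,\ldots,x_n>0$. We prove it in both senses.

Two proofs are known to us. The original one~\cite{Bur17} starts from the theorem of~\cite{BSSZ15}, which expresses the integrals of $\psi$-classes over double ramification cycles through $P_n$. It extends that theorem to cycles with forgotten points, uses that forgetting $g$ points produces a multiple of the fundamental class, and extracts a coefficient of lowest order. The cases $n=1,2$ need an additional step. The second proof combines A.~Okounkov's formula~\cite{Oko02}, which rests on Kontsevich's work and on random matrix asymptotics, with the paper~\cite{AHS21}, where the two formulas are identified by a study of principal value integrals and of their diagonal contributions.

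The proof below takes from the literature only the three classical equations \eqref{eq:string}--\eqref{eq:KdV}. Thus it differs from~\cite{Bur17} in assuming the KdV equation, but it needs neither double ramification cycles, nor another closed formula for $\mcF$, nor any known property of $P_n$. All $n\ge 1$ are treated at once.

The plan is as follows. In Section~\ref{section:P} we write $P_n$ as a sum over words and, by cutting each word in two, obtain a quadratic identity for it. In Section~\ref{section:proof} we average this identity. The key observation is that the three factors in each quadratic term are \emph{independent} random variables for the Gaussian measure in~\eqref{eq:main}. The average can then be written down immediately, and it is the recursion that the KdV equation imposes on $\mcF$. Section~\ref{section:examples} illustrates the argument for $n=1,2$.

Several ingredients are not new, although we prove them all. The recursion for $\mcF$ is due to K.~Liu and H.~Xu~\cite[Proposition~2.1]{LX11}, and we derive it as in~\cite[Lemma~4]{Yan26}. The expression of $P_n$ as a sum over words is~\cite[Proposition~3.1]{AHS21}. Our shorter proof of it uses the shuffle identity behind the Kleiss--Kuijf relations~\cite{KK89}. The cutting argument is modelled on the solution of the Berends--Giele recursion for gluons of equal helicity~\cite{BG88}. The cancellation of poles was shown in~\cite[Remark~1.6]{BSSZ15}.


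\section{A quadratic identity for the functions $P_n$}\label{section:P}

Fix real numbers $x_1,\ldots,x_n>0$ and put $N:=\{1,\ldots,n\}$. For a nonempty subset $I\subset N$ let
$$
X_I:=\sum_{i\in I}x_i,\qquad A_I:=\sum_{i\in I}a_i,\qquad P_I:=P_{|I|}\big((a_i)_{i\in I};(x_i)_{i\in I}\big),
$$
where the arguments are listed in increasing order of $i$. Whatever we prove for $N$ applies, after relabelling, to its nonempty subsets. Sums over $I\sqcup J=N$ always run over \emph{ordered} pairs of \emph{nonempty} sets. We also put
$$
p_i:=\frac{a_i}{x_i},\qquad w_{i,j}:=x_ix_j(p_i-p_j),\qquad w_{I,J}:=\sum_{i\in I,\,j\in J}w_{i,j}=A_IX_J-A_JX_I.
$$
A \emph{word} is a sequence of distinct elements of $N$. For a nonempty word $s=s_1\cdots s_m$ define
$$
C(s):=\prod_{k=1}^{m-1}\frac{1}{p_{s_k}-p_{s_{k+1}}},\qquad Z(s):=\exp\Big(\frac12\sum_{k<l}w_{s_k,s_l}\Big).
$$

\begin{lemma}\label{lemma:words}
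We have $x_1\cdots x_nP_N=\sum_sC(s)Z(s)$, where $s$ runs over the $n!$ orderings of $N$.
\end{lemma}
\begin{proof}
Let $\Sh(\alpha,\beta)$ be the set of shuffles of two disjoint words $\alpha$ and $\beta$, that is, of the ways to interleave them keeping the order within each. For a letter $i$ occurring in neither word,
\begin{gather}\label{eq:shuffle}
\sum_{r\in\Sh(\alpha,\beta)}C(ir)=C(i\alpha)C(i\beta).
\end{gather}
This is clear if $\alpha$ or $\beta$ is empty. Otherwise let $j$ and $k$ be their first letters. A shuffle begins with $j$ or with $k$, so, by induction on the total length, the left-hand side equals
$$
\frac{C(\alpha)C(j\beta)}{p_i-p_j}+\frac{C(k\alpha)C(\beta)}{p_i-p_k}
=\frac{C(\alpha)C(\beta)}{p_j-p_k}\left(\frac{1}{p_i-p_j}-\frac{1}{p_i-p_k}\right)=C(i\alpha)C(i\beta).
$$

The lemma is trivial for $n=1$. For $n\ge 2$ definition~\eqref{eq:definition} reads
$$
x_1\cdots x_nP_N=\sum_rC(1r)\prod_{k=1}^{n-1}\left(e^{\frac12w_{R_k,\{r_k\}}}-e^{\frac12w_{\{r_k\},R_k}}\right),\qquad R_k:=\{1,r_1,\ldots,r_{k-1}\},
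$$
where $r$ runs over the orderings of $\{2,\ldots,n\}$. Expand the product and assign a word to each term: start with the letter $1$, and attach $r_1,r_2,\ldots$ in turn, at the right end if the first exponential is chosen and at the left end if the second one is. If the resulting word is $s=\alpha1\beta$, then the term is $(-1)^{|\alpha|}C(1r)Z(s)$. A given word $s=\alpha1\beta$ arises exactly once for each $r\in\Sh(\bar\alpha,\beta)$, where $\bar\alpha$ is $\alpha$ reversed, and for no other $r$. By~\eqref{eq:shuffle}, the total coefficient of $Z(s)$ is
\[
(-1)^{|\alpha|}C(1\bar\alpha)C(1\beta)=C(\alpha1)C(1\beta)=C(s).\qedhere
\]
\end{proof}

Consider the quadratic form
$$
Q:=\sum_{i<j}x_ix_j(p_i-p_j)^2=X\sum_{i=1}^n\frac{a_i^2}{x_i}-A_N^2.
$$

\begin{proposition}\label{proposition:quadratic}
For every $n\ge 1$,
\begin{gather}\label{eq:quadratic}
QP_N=\sum_{I\sqcup J=N}w_{I,J}\,e^{w_{I,J}/2}\,P_IP_J.
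\end{gather}
\end{proposition}
\begin{proof}
Multiply the right-hand side by $x_1\cdots x_n$ and apply Lemma~\ref{lemma:words} to $P_I$ and $P_J$. An ordering $\alpha$ of $I$ and an ordering $\beta$ of $J$ form an ordering $s=\alpha\beta$ of $N$ with a cut after position $k=|I|$, and
$$
C(\alpha)C(\beta)=(p_{s_k}-p_{s_{k+1}})C(s),\qquad e^{w_{I,J}/2}Z(\alpha)Z(\beta)=Z(s).
$$
Summing over the cuts and telescoping, we see that $C(s)Z(s)$ appears with the coefficient
$$
\sum_{k=1}^{n-1}(p_{s_k}-p_{s_{k+1}})\sum_{l\le k<m}w_{s_l,s_m}=\sum_{l<m}w_{s_l,s_m}(p_{s_l}-p_{s_m})=Q.
$$
It remains to apply Lemma~\ref{lemma:words} to $P_N$.
\end{proof}

The next lemma allows us to integrate~\eqref{eq:quadratic}. Recall that an entire function $f$ on $\mbC^n$ is of \emph{exponential type} if $|f(a)|\le ce^{c|a|}$ for some $c>0$.

\begin{lemma}\label{lemma:entire}
As a function of $a$, $P_N$ is entire, is of exponential type, and depends only on the differences $p_i-p_j$.
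\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:words}, $P_N$ depends only on the differences, and $P_N\prod_{i<j}(p_i-p_j)$ is entire of exponential type. The functions $P_1$ and $P_2=\zeta(w_{1,2})/w_{1,2}$ are entire. For $n\ge 3$ the product $QP_N$ is entire by~\eqref{eq:quadratic} and induction. Since $Q$ does not vanish identically on any hyperplane $p_i=p_j$, none of these hyperplanes is a pole of $P_N$. Finally, an entire quotient of a function of exponential type by a linear form is again of exponential type, by the maximum principle on discs transversal to the kernel of the form.
\end{proof}


\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

We introduce a variable $\eps$ that records the genus and show that the two sides of~\eqref{eq:main} obey the same recursion. Section~\ref{subsection:KdV} deals with the left-hand side and Section~\ref{subsection:average} with the right-hand side.

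\subsection{The KdV recursion}\label{subsection:KdV}

Abbreviate $\tau_I:=\prod_{i\in I}\tau_{d_i}$ and, for nonempty $I\subset N$, put
$$
U_{I,g}:=\sum_{(d_i)_{i\in I}}\br{\tau_0^2\tau_I}_g\prod_{i\in I}x_i^{d_i},\qquad U_I:=\sum_{g\ge 0}\eps^{2g}U_{I,g}.
$$
The string equation and the value $\br{\tau_0^3}_0=1$ give
\begin{gather}\label{eq:U and F}
U_N=X^2\Big(\sum_{g\ge 0}\eps^{2g}\mcF_g(x_1,\ldots,x_n)+\frac{\delta_{n,1}}{x_1^2}+\frac{\delta_{n,2}}{x_1+x_2}\Big).
\end{gather}
Differentiating~\eqref{eq:KdV} with respect to $t_{d_1},\ldots,t_{d_n}$ at $t=0$, we get
\begin{gather}\label{eq:KdV coefficients}
\br{\tau_1\tau_0^2\tau_N}_g=\sum_{K\subset N}\sum_{g_1+g_2=g}\br{\tau_0^2\tau_K}_{g_1}\br{\tau_0^3\tau_{N\setminus K}}_{g_2}+\frac{1}{12}\br{\tau_0^5\tau_N}_{g-1},
\end{gather}
where the genera are dictated by the dimension constraint. The subset $K=\emptyset$ contributes zero, and $K=N$ contributes $\br{\tau_0^2\tau_N}_g$. Remove $\tau_1$ by~\eqref{eq:dilaton} and the additional factors $\tau_0$ by~\eqref{eq:string}. Then~\eqref{eq:KdV coefficients} becomes
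$$
(2g+n)U_{N,g}=U_{N,g}+\sum_{I\sqcup J=N}\sum_{g_1+g_2=g}X_JU_{I,g_1}U_{J,g_2}+\frac{X^3}{12}U_{N,g-1}.
$$
After symmetrizing in $I$ and $J$, this is the Liu--Xu recursion
\begin{gather}\label{eq:recursion}
\left(\eps\partial_\eps+n-1-\frac{\eps^2X^3}{12}\right)U_N=\frac X2\sum_{I\sqcup J=N}U_IU_J.
\end{gather}

Together with the initial condition $U_{\{i\}}|_{\eps=0}=1$, it determines all the power series $U_I$. Indeed, it expresses $(2g+n-1)U_{N,g}$ through terms with smaller $n$, or with the same $n$ and smaller $g$, and $2g+n-1\ne 0$ unless $(g,n)=(0,1)$.

\subsection{The Gaussian average}\label{subsection:average}

Let $\xi_1,\ldots,\xi_n$ be independent real Gaussian random variables with mean zero and variances $x_1,\ldots,x_n$. Substitute $a_j=\sqrt{-1}\,\eps\xi_j$ and denote the expectation by $\mbE$. If $f(a)$ is entire of exponential type, then so are its derivatives, and we may differentiate under $\mbE$ and integrate by parts. In particular, $\mbE[f]$ is an even entire function of $\eps$, whose Taylor series is obtained by averaging that of $f$ term by term, and
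\begin{gather}\label{eq:parts}
\mbE[a_jf]=-\eps^2x_j\,\mbE\left[\frac{\partial f}{\partial a_j}\right],\qquad
\sum_{j=1}^n\mbE\left[a_j\frac{\partial f}{\partial a_j}\right]=\eps\partial_\eps\mbE[f].
\end{gather}
Define
$$
V_I:=X_I\,e^{\eps^2X_I^3/24}\,\mbE[P_I].
$$

\begin{proposition}\label{proposition:average}
The functions $V_I$ satisfy recursion~\eqref{eq:recursion}.
\end{proposition}
\begin{proof}
For every $i\in I$ the covariance of $\xi_i/x_i$ with $\sum_{k\in I}\xi_k$ equals $1$. This sum is therefore uncorrelated with all the differences $\xi_i/x_i-\xi_j/x_j$, $i,j\in I$. The variables are jointly Gaussian, so the sum is independent of the family of these differences. By Lemma~\ref{lemma:entire}, $A_I$ is independent of $P_I$. Hence, for disjoint $I$ and $J$, the four variables $A_I,A_J,P_I,P_J$ are mutually independent, and so are $w_{I,J},P_I,P_J$.

Now take the expectation of~\eqref{eq:quadratic}. Independence and formulas~\eqref{eq:parts} give, respectively,
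$$
\mbE[A_N^2P_N]=-\eps^2X\,\mbE[P_N],\qquad
\sum_{j=1}^n\mbE\left[\frac{a_j^2}{x_j}P_N\right]=-\eps^2(n+\eps\partial_\eps)\mbE[P_N].
$$
So on the left-hand side we obtain
$$
\mbE[QP_N]=-\eps^2X(\eps\partial_\eps+n-1)\mbE[P_N].
$$
On the right-hand side, $w_{I,J}=A_IX_J-A_JX_I$ is $\sqrt{-1}\,\eps$ times a centred Gaussian variable of variance $X_IX_J^2+X_JX_I^2=X_IX_JX$. Thus $\mbE[e^{zw_{I,J}}]=e^{-z^2\eps^2X_IX_JX/2}$. Differentiating this at $z=\frac12$ and using independence, we find
$$
\mbE\left[w_{I,J}\,e^{w_{I,J}/2}P_IP_J\right]=-\frac{\eps^2X_IX_JX}{2}\,e^{-\eps^2X_IX_JX/8}\,\mbE[P_I]\,\mbE[P_J].
$$
After cancelling $-\eps^2X$, the average of~\eqref{eq:quadratic} reads
$$
(\eps\partial_\eps+n-1)\mbE[P_N]=\frac12\sum_{I\sqcup J=N}X_IX_J\,e^{-\eps^2X_IX_JX/8}\,\mbE[P_I]\,\mbE[P_J].
$$
Multiply this by $Xe^{\eps^2X^3/24}$. Since $X^3-3X_IX_JX=X_I^3+X_J^3$, the result is~\eqref{eq:recursion} with $V$ in place of $U$.
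\end{proof}

We also have $V_{\{i\}}|_{\eps=0}=1$. By the uniqueness noted in Section~\ref{subsection:KdV}, it follows that
$$
U_N=V_N.
$$
In particular, the series $U_N$ converges for all $\eps$. Putting $\eps=1$, dividing by $X^2$ and using~\eqref{eq:U and F}, we obtain~\eqref{eq:main} for all $x_1,\ldots,x_n>0$.

For the formal version, note that $P_n(\lambda^{-1}a;\lambda x)=\lambda^{n-2}P_n(a;x)$. So the part of $P_n$ of degree $2h$ in $a$ has degree $2h+n-2$ in $x$, and its average has degree $3h+n-2$. The coefficient of $\eps^{2g}$ in $V_N/X^2$ is therefore homogeneous of degree $3g-3+n$, as is $\mcF_g$. Hence the equality $U_N=V_N$ gives~\eqref{eq:main} in each degree separately, and Theorem~\ref{theorem:main} holds in both senses.\qed

\medskip

We remark that Proposition~\ref{proposition:average} uses no geometry, and that the passage from~\eqref{eq:KdV} to~\eqref{eq:recursion} is reversible. So the same computation deduces the KdV equation from Buryak's original proof of Theorem~\ref{theorem:main}, without the comparison with Okounkov's formula made in~\cite{AHS21}.


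\section{Examples}\label{section:examples}

If $n=1$, then both sides of~\eqref{eq:quadratic} vanish. Recursion~\eqref{eq:recursion} is $\eps\partial_\eps U_N=\frac{\eps^2x_1^3}{12}U_N$, and its solution $U_N=e^{\eps^2x_1^3/24}$ gives $\br{\tau_{3g-2}}_g=\frac{1}{24^gg!}$ for $g\ge 1$.

If $n=2$, put $w:=a_1x_2-a_2x_1$. Then $Q=\frac{w^2}{x_1x_2}$ and $P_2=\frac{\zeta(w)}{w}=\int_{-1/2}^{1/2}e^{zw}dz$, and both sides of~\eqref{eq:quadratic} equal $\frac{w\zeta(w)}{x_1x_2}$. Averaging $e^{zw}$ at $\eps=1$ and substituting $z=y-\frac12$, we get
\begin{align*}
\mcF(x_1,x_2)+\frac1X&=\frac{e^{X^3/24}}{X}\int_{-1/2}^{1/2}e^{-z^2x_1x_2X/2}dz
=\frac{e^{(x_1^3+x_2^3)/24}}{X}\int_0^1e^{y(1-y)x_1x_2X/2}dy\\
&=\frac{e^{(x_1^3+x_2^3)/24}}{X}\sum_{k\ge 0}\frac{k!}{(2k+1)!}\left(\frac{x_1x_2X}{2}\right)^k.
\end{align*}
This is R.~Dijkgraaf's two-point function, which is recovered by a different calculation in~\cite[Section~4]{Bur17}.


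\end{document}
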